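# A weakly bound dimer at a hard wall in one dimension: exact threshold solution and infinitely many points of complete dissociation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collision of a one-dimensional dimer, bound by a contact interaction, with a hard wall. Exact solutions were known for the mass ratios $m_1/m_2=1$ and $3$. We solve the problem at the dissociation threshold for every mass ratio. The phase shift there is $5\pi/12-\pi^3/[24\alpha(\pi/2-\alpha)]$, where $\tan^2\alpha=m_2/m_1$, and the solution fixes the threshold law for dissociation in closed form. Below threshold we give an explicit phase shift whose error is exponentially small in $\sqrt{m_1/m_2}$. It sums the Born–Oppenheimer expansion of the scattering length to all orders. Above threshold we obtain the reflection amplitude at large mass ratio. We prove that it vanishes at an infinite sequence of mass ratios, asymptotic to $\pi^6n^4/(9\ln^2n)$. One such zero, near $75.8$, was found numerically by Zhang and Tan (arXiv:2601.04662).

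## I. Introduction

The reflection of a composite object from a wall probes its internal structure, and it can be studied with cold molecules in traps with sharp edges. The simplest model is a one-dimensional dimer with a contact interaction. It is integrable for the mass ratios 1 [1] and 3 [2]. For other ratios, Lee and Pine [3] computed the low-energy parameters on a lattice and developed an adiabatic expansion to second order.

Zhang and Tan [4] solved the model numerically on both sides of the dissociation threshold. They also derived the leading Born–Oppenheimer (BO) formulas and the high-energy limit. Their numerical solution revealed a mass ratio, about $75.8$, at which the dimer breaks up with certainty at one energy.

In this paper we obtain closed formulas for non-integrable mass ratios and show that complete dissociation occurs infinitely often. The methods have several precedents. Zero-energy three-body problems in three dimensions have been solved through first-order difference equations [5,6], and mass-dependent threshold exponents in one dimension were found in Ref. [7]. The Sommerfeld–Malyuzhinets integral [8] has been applied to contact interactions in Ref. [9], and related difference equations are studied in Ref. [10]. Our auxiliary solution in Sec. III is an analogue of the intrinsic modes of a wedge-shaped ocean [11] and of the solutions of Ref. [12] for a shrinking well. Small-angle asymptotics for the bound states of $\delta$-lines appear in Ref. [13].

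**Model–** Two particles with masses $m_1\ge m_2$, reduced mass $\mu$ and positions $x_1,x_2>0$ interact through $-\delta(x_1-x_2)/\mu a$. We set $\hbar=1$, so the binding energy is $E_b=1/2\mu a^2$. Define

$$x=\sqrt{\frac{m_1}{\mu}}\frac{x_1}{a},\qquad y=\sqrt{\frac{m_2}{\mu}}\frac{x_2}{a},\qquad \alpha=\arctan\sqrt{\frac{m_2}{m_1}},\qquad \beta=\frac\pi2-\alpha,$$

and let $(\rho,\theta)$ be polar coordinates in the $(x,y)$ plane. The coordinates along and across the interaction line $\theta=\alpha$ are $\xi=\rho\cos(\theta-\alpha)$ and $\eta=\rho\sin(\theta-\alpha)=(x_2-x_1)/a$.

Let $K$ be the incident momentum, $K_{\rm th}=2/(a\sin2\alpha)$ its threshold value, and $p=K/K_{\rm th}$. The Schrödinger equation is

$$[-\nabla^2+k^2-2\delta(\eta)]\Psi=0,\qquad k^2=1-p^2=-E/E_b, \tag{1}$$

with $\Psi=0$ on the walls $x=0$ and $y=0$. Below threshold $k>0$. Above threshold $k=-iq$ with $q>0$. At large $\rho$,

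$$\Psi= e^{-|\eta|}\left(e^{-ip\xi}+fe^{ip\xi}\right)+\Psi_d, \tag{2}$$

where $\Psi_d$ is decaying or outgoing. The reflection coefficient is $R=|f|^2$ and the dissociation probability is $D=1-R$. For $p\le1$ we write $f=-e^{2i\delta}$, and the scattering length is $a_R=-\lim_{K\to0}\delta/K$.

We need the double sine function $S(z|\omega_1,\omega_2)$ [14]. With $Q=\omega_1+\omega_2$ and $0<\operatorname{Re}z<Q$, our convention is

$$\ln S=\int_0^\infty\frac{dt}{t}\left[\frac{\sinh[(Q-2z)t/2]}{2\sinh(\omega_1t/2)\sinh(\omega_2t/2)}-\frac{Q-2z}{\omega_1\omega_2t}\right]. \tag{3}$$

The function is meromorphic, with poles at $-j\omega_1-l\omega_2$ and zeros at $Q+j\omega_1+l\omega_2$ for integers $j,l\ge0$. Its residue at $0$ is $\sqrt{\omega_1\omega_2}/2\pi$. It obeys

$$S(z+\omega_{1,2})=2\sin(\pi z/\omega_{2,1})\,S(z),\qquad S(z)S(Q-z)=1, \tag{4}$$

and, as $\operatorname{Im}z\to\pm\infty$,

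$$\ln S=\mp\frac{i\pi}{2\omega_1\omega_2}\left[z^2-Qz+\frac{Q^2+\omega_1\omega_2}{6}\right]+O(e^{-c|\operatorname{Im}z|}). \tag{5}$$

Throughout, $c$ and $C$ denote positive constants.

In Sec. II we solve the model at threshold. In Sec. III we construct, at any energy, a solution that satisfies every condition except the one on the wall $x=0$. We bound the effect of this wall below threshold in Sec. IV, and evaluate it above threshold in Sec. V.

## II. Collisions at the dissociation threshold

At $k=0$ we seek a superposition of harmonic functions,

$$\Psi=\int_{\operatorname{Re}s=-7/4}\frac{ds}{2\pi i}\,M(s)\rho^{-s}\chi_s(\theta),\qquad 
\chi_s=\begin{cases}\sin s\theta/\sin s\alpha,&\theta<\alpha,\\ \sin[s(\pi/2-\theta)]/\sin s\beta,&\theta>\alpha.\end{cases} \tag{6}$$

This is continuous and vanishes on both walls. Equation (1) also requires $\partial_\eta\Psi$ to jump by $-2\Psi$ across the line. That condition holds if

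$$2M(s+1)=s(\cot s\alpha+\cot s\beta)M(s)=\frac{s\sin(\pi s/2)}{\sin s\alpha\,\sin s\beta}M(s)$$

and the contour can be shifted by one unit. Put $\nu=\pi/\beta\in(2,4]$ and $\nu'=\pi/\alpha\ge4$. By Eq. (4), a solution is

$$M(s)=\Gamma(s)\,\frac{S(s|1,2)}{S(s|1,\nu)\,S(s|1,\nu')}. \tag{7}$$

The poles at $s=0$ and $s=-1$ cancel, so $M$ is analytic for $-2<\operatorname{Re}s<1+\nu$.

We now apply Eq. (5) to the three double sines. Since $1/\nu+1/\nu'=1/2$, the terms in $s^2$ cancel, and their ratio behaves as $\exp[\mp i\pi s/2\pm i\pi(1+\nu+\nu')/12]$. Hence

$$M(s)=2\Gamma(s)\sin\left(\frac{\pi s}2+\delta_{\rm th}\right)\left[1+O(e^{-c|\operatorname{Im}s|})\right],$$

where

$$\boxed{\ \delta_{\rm th}=\frac{5\pi}{12}-\frac{\pi^3}{24\,\alpha\,(\pi/2-\alpha)}\ } \tag{8}$$

In particular $|M|\sim|\operatorname{Im}s|^{\operatorname{Re}s-1/2}$. The integral (6) and its first derivatives therefore converge absolutely, and the contour shift is allowed.

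To find the behavior at large $\rho$, let $\varphi=|\theta-\alpha|$. The Mellin transform of $2e^{-|\eta|}\sin(\xi+\delta_{\rm th})$ is $2\Gamma(s)\sin[s(\pi/2-\varphi)+\delta_{\rm th}]$. Its difference from $M\chi_s$ decays exponentially in $|\operatorname{Im}s|$, uniformly in $\theta$. We move the contour of Eq. (6) to $\operatorname{Re}s=1/2$, subtract this transform, and move the contour of the difference past $s=\nu$. For $\theta>\alpha$ this gives

$$\Psi=2e^{-|\eta|}\sin(\xi+\delta_{\rm th})+\frac{M(\nu)}{\beta}\frac{\sin[\nu(\pi/2-\theta)]}{\rho^{\nu}}+o(\rho^{-\nu}). \tag{9}$$

For $\theta<\alpha$ the second term is absent. (If $\alpha=\beta$, then $M(\nu)=0$.)

Thus Eq. (8) is the exact threshold phase shift, modulo $\pi$, for every mass ratio. It equals $-\pi/4$ and $-\pi/3$ for $m_1/m_2=1$ and $3$. These values agree with the Bethe ansatz results $K\cot\delta=-2/a$ and $K\cot\delta=-4/(3a)$ [3,4].

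The dissociation probability just above threshold follows by Wigner's matching argument [15]. At large $\rho$ the line acts as a node for unbound particles. The lowest outgoing wave in the sector $\theta>\alpha$ is then $A\,H^{(1)}_\nu(q\rho)\sin[\nu(\pi/2-\theta)]$. For $1\ll\rho\ll1/q$ it must reproduce the tail in Eq. (9). Since $|H_\nu^{(1)}(q\rho)|\simeq\Gamma(\nu)(2/q\rho)^\nu/\pi$ there, we obtain

$$|A|=\nu(q/2)^\nu|M(\nu)|/\Gamma(\nu).$$

This wave carries the flux $|A|^2/\nu$, while the incident flux is 1. Equation (4) gives $S(\nu|1,\nu)=\sqrt\nu$, so as $E\to0^+$,

$$D\simeq\left[\frac{S(\nu|1,2)}{S(\nu|1,\nu')}\right]^2\left(\frac{E}{4E_b}\right)^{\nu}. \tag{10}$$

The denominator is finite and nonzero because $0<\nu<1+\nu'$. The numerator vanishes in $(2,4]$ only at $\nu=3$ and $\nu=4$, which are the two integrable cases. Every other mass ratio therefore leads to dissociation. Equation (10) rests on the usual matching, and we do not give a remainder bound for it. It is not used below.

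## III. General energies

Define $u$ by $\cosh u=1/k$ and $\tanh u=p$. Below threshold $u>0$. Above threshold $u=v+i\pi/2$ with $\sinh v=1/q$, and we select outgoing waves in the usual way, by giving $E$ a small positive imaginary part.

From now on $\alpha<\pi/4$ and $S(z)=S(z|2\alpha,2\pi)$. By Eq. (4),

$$F(z)=(k/2)^{z/2\alpha}S(z+iu)S(z-iu)\quad\text{satisfies}\quad F(z+2\alpha)=(1-k\cos z)F(z). \tag{11}$$

Its poles are $\pm iu-2\alpha j-2\pi l$. The residues at $\pm iu$ are

$$A_\pm=\sqrt{\frac\alpha\pi}\left(\frac k2\right)^{\pm iu/2\alpha}S(\pm2iu),\qquad A_+A_-=\frac{\alpha}{4\pi\sinh u\,\sinh(\pi u/\alpha)}. \tag{12}$$

Consider

$$\Psi_0=U(\rho,|\theta-\alpha|)-U(\rho,\theta+\alpha),\qquad U(\rho,\varphi)=\int\frac{dz}{2\pi iA_-}F(z)\,e^{k\rho\sin(z-\varphi)}. \tag{13}$$

The contour runs upward along the curve on which $k\sin z$ is imaginary, indented so that all poles lie on its left. For $k>0$ this curve is the imaginary axis. By Eq. (5), $F$ decays along it as $e^{-(\pi+\alpha)|\operatorname{Im}z|/2\alpha}$.

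The function $\Psi_0$ solves the free equation off the line and vanishes at $\theta=0$. For $\theta\ge\alpha$, shift $z$ by $2\alpha$ in the second term of Eq. (13). Equation (11) then gives

$$\Psi_0=\int\frac{dz}{2\pi iA_-}\,k\cos z\,F(z)\,e^{k\rho\sin(z-\theta+\alpha)}. \tag{14}$$

The jump of $\partial_\eta\Psi_0$ across the line is $(2/\rho)\,\partial_\varphi U(\rho,0)$. By Eq. (14) this equals $-2\Psi_0$, so $\Psi_0$ solves Eq. (1) exactly.

At large $\rho$ we move the contour to the left. The poles $\pm iu$ give the two dimer waves of Eq. (2), and the rest is decaying or outgoing. The reflection amplitude of $\Psi_0$ is

$$f_0=\frac{A_+}{A_-}=\left(\frac k2\right)^{iu/\alpha}\frac{S(2iu)}{S(-2iu)}. \tag{15}$$

The only defect of $\Psi_0$ is that $g(y)=\Psi_0(0,y)$ is not zero. Green's identity for $\Psi$ and $\Psi_0$ receives contributions only from the wall $x=0$ and from the dimer channel at infinity. It gives

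$$2ip\,(f-f_0)=\int_0^\infty g(y)\,\partial_x\Psi(0,y)\,dy. \tag{16}$$

To represent $g$, put $z=\beta+it$ in Eq. (14) and use Eq. (11) once more:

$$g(y)=\int\frac{dt}{2\pi A_-}B(t)\,e^{iky\sinh t},\qquad B=\frac{b}{1-b}\,F\!\left(\frac\pi2+\alpha+it\right),\qquad b=k\sin(\alpha-it). \tag{17}$$

Here $k\sinh t$ is real on the contour. The normal derivative $h(y)=\partial_x\Psi_0(0,y)$ is the same integral with an extra factor $k\cosh t$.

We also need $F$ for small $\alpha$. Replacing $\sinh\alpha t$ by $\alpha t$ in Eq. (3) gives

$$\ln S(z+\alpha)=\frac1{2\alpha}\int_\pi^z\ln\left(2\sin\frac{z'}2\right)dz'+O(\alpha).$$

The error is

$$\frac14\,{\rm P}\!\int_{-\infty}^\infty\frac{e^{(\pi-z)t}}{\sinh\pi t}\,\frac1t\left(\frac1{\sinh\alpha t}-\frac1{\alpha t}\right)dt.$$

Bend this contour into two non-vertical rays in the half-plane where $e^{-it\operatorname{Im}z}$ decays. On them, the factor multiplying $e^{(\pi-z)t}/\sinh\pi t$ is $O(\alpha)$. The estimate is therefore uniform when $\operatorname{Re}z$ is bounded and $z$ stays a fixed distance from $(-\infty,0]\cup[2\pi,\infty)$.

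We insert this in Eq. (11) and use $\int_0^\pi\ln(1-k\cos z)\,dz=\pi\ln\frac{1+p}2$ together with $e^u=(1+p)/k$. The result is

$$F\!\left(\frac\pi2+\alpha+it\right)=F_*\exp\left[\frac i{2\alpha}\int_0^t\ln(1+ik\sinh t')\,dt'+O(\alpha)\right], \tag{18}$$

where

$$F_*^2=\frac k2\,e^{-[\pi u+I(k)]/\alpha},\qquad I(k)=-\int_0^{\pi/2}\ln(1-k\cos z)\,dz.$$

Combining this with Eq. (12),

$$\frac{F_*^2}{A_+A_-}=\frac{\pi p}{\alpha}\left(1-e^{-2\pi u/\alpha}\right)e^{-I(k)/\alpha}. \tag{19}$$

## IV. Beyond the Born–Oppenheimer approximation

Below threshold we write $f_0=-e^{2i\delta_0}$. Equations (3) and (15) give

$$\delta_0=-\frac{u}{2\alpha}\ln(2\cosh u)-\frac12\int_0^\infty\frac{dt}{t}\left[\sin(2ut)\,(\coth\alpha t\coth\pi t-1)-\frac{2u}{\pi\alpha t}\right]. \tag{20}$$

We bound $\delta-\delta_0$ using conservation of momentum along the line, in the form of a Rellich identity [16]. If $V$ solves Eq. (1), the current

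$$2\operatorname{Re}(\partial_\xi\bar V\,\nabla V)-\mathbf e_\xi\left\{|\nabla V|^2+[k^2-2\delta(\eta)]|V|^2\right\}$$

has zero divergence. Suppose $V=0$ on $y=0$, and let $c_\pm$ be the amplitudes of its two dimer waves. Integrate over the part $\xi<\Xi$ of the quadrant and let $\Xi\to\infty$. Dropping the non-negative pressure on the wall $y=0$, we get

$$\|V_x\|^2\cos\alpha+2\operatorname{Re}\langle V_y,V_x\rangle\sin\alpha\le2p^2(|c_+|^2+|c_-|^2)+(\|V_y\|^2+k^2\|V\|^2)\cos\alpha, \tag{21}$$

where all norms are $L^2$ norms on the wall $x=0$.

Let $N^2=\|g\|^2+\|g'\|^2+\|h\|^2$. Taking $V=\Psi$ in Eq. (21) gives $\|\Psi_x\|\le Cp$, and Eq. (16) then gives $|f-f_0|\le CN$.

Next take $V=\Psi-\Psi_0$. This function has $c_-=0$, $c_+=f-f_0$ and wall value $-g$. Equation (21) yields $\|V_x\|\le CN$, and hence $\|\Psi_x\|\le CN$. A second use of Eq. (16) gives

$$|f-f_0|\le CN^2/p. \tag{22}$$

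Now fix $p_0<1$, and let $p\le p_0$ and $\alpha$ be small. For real $t$, $|1-b|$ is bounded below and $|b|^2\le\sin^2\alpha+\sinh^2t$. Plancherel's theorem in the variable $k\sinh t$, together with Eq. (18), gives

$$N^2\le\frac{CF_*^2}{A_+A_-}\int_{-\infty}^\infty(\alpha^2+\sinh^2t)\cosh t\;e^{-\frac1\alpha\int_0^{|t|}\arctan(k\sinh t')dt'}dt\le C\alpha^{3/2}\frac{F_*^2}{A_+A_-}.$$

We have $|f-f_0|=2|\sin(\delta-\delta_0)|$, and both phases are continuous in $p$ and start from zero. Equations (19) and (22) therefore imply

$$\boxed{\ |\delta-\delta_0|\le C\sqrt\alpha\,\min(1,p/\alpha)\,e^{-I(k)/\alpha}\ } \tag{23}$$

with $C$ depending only on $p_0$.

For the scattering length we take $p\to0$ in Eqs. (20) and (23). With $\gamma$ denoting Euler's constant, we use

$$\int_0^\infty\left[\coth\alpha t-1+\frac{\coth\pi t-1}{\alpha t}-\frac1{\pi\alpha t^2}\right]dt=\frac{\gamma-\ln2\alpha}\alpha,$$

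which follows from the expansion of $2\Gamma(s)\zeta(s)(2\pi)^{-s}$ at $s=0$. The result is

$$\frac{a_R}a=\frac{\sin2\alpha}{2\alpha}\left[\gamma-\ln(\sqrt2\,\alpha)+2\alpha\int_0^\infty\frac{\coth\alpha t-1/(\alpha t)}{e^{2\pi t}-1}\,dt\right]+O\!\left(\sqrt\alpha\,e^{-I(1)/\alpha}\right). \tag{24}$$

Here $I(1)=\frac\pi2\ln2+2G\approx2.92$, where $G$ is Catalan's constant. The last term in the bracket has the expansion $\alpha^2/36-\alpha^4/5400+\cdots$.

The leading part of Eq. (24) is the BO formula of Ref. [4], $a_R/a\approx\frac12\ln(m_1/2m_2)+\gamma$. Equation (24) shows that this formula has an error of order $(m_2/m_1)\ln(m_1/m_2)$, and it supplies every power correction. The table compares both formulas with the published lattice values of $a_R/a$.

| $m_1/m_2$ | BO [4] | Eq. (24) | Lattice [3] |
|---|---|---|---|
| 4 | 0.924 | 0.867 | 0.8747(2) |
| 8 | 1.270 | 1.2143 | 1.2149(2) |

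There is also a check against Sec. II. As $p\to1$, Eq. (5) gives $\delta_0\to\pi/4-\pi^2/(12\alpha)-\alpha/12$, which agrees with Eq. (8) up to $O(\alpha)$.

## V. Collisions above the threshold

Fix $q_{\max}$. In this section $q\le q_{\max}$ and $\epsilon=\sqrt{\alpha/q}\to0$, and all estimates are uniform in this limit.

Equation (4) gives $S(2iv-\pi)=S(\pi+2iv)/[2i\sinh(\pi u/\alpha)]$. Since $|S(\pi+2iv)|=|S(\pi-2iv)|$, Eq. (15) yields

$$|f_0|=\frac{[2/(1+p)]^{\pi/2\alpha}}{|1-e^{-2\pi u/\alpha}|}. \tag{25}$$

This is exponentially small at fixed energy, so the correction $f-f_0$ must be evaluated rather than bounded.

Let $\Phi=\Psi-\Psi_0$. For $\operatorname{Im}E>0$ it is square integrable, and integration by parts turns Eq. (16) into

$$2ip(f-f_0)=\int_0^\infty gh\,dy+\mathcal A(\Phi,\Phi), \tag{26}$$

where

$$\mathcal A(V_1,V_2)=\iint(\nabla V_1\cdot\nabla V_2+k^2V_1V_2)-2\int_{\eta=0}V_1V_2.$$

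A dilation by $\lambda>0$ leaves the right side of Eq. (26) unchanged. It replaces $k$ by $\kappa=\lambda k$, the coupling $2$ by $2\lambda$, and the wall data by $g_\lambda(y)=g(\lambda y)$ and $h_\lambda(y)=\lambda h(\lambda y)$. We continue $\lambda$ along the unit circle to $\lambda=ie^{-i\tau}$, where the small angle $\tau>0$ is fixed below. This is complex scaling [17], and it is legitimate for two reasons.

First, the boundary value problem for $\Phi$ remains uniquely solvable and analytic in $\lambda$. Near $\lambda=1$ this holds because $\operatorname{Im}E>0$. On the rest of the arc it holds because the coefficients $1$, $\kappa^2$ and $-2\lambda$ of the form lie in a common open half-plane.

Second, the wall data are analytic in $\lambda$. The contour in Eq. (17) turns so as to keep $\kappa\sinh t$ real, and the integrand decays throughout by Eq. (5). The region swept lies in the first and third quadrants, with $|\operatorname{Im}t|<\pi/2$. Among the poles $t=\pm u+i(\beta+2\alpha j+2\pi l)$, only $t\approx-v-i\alpha$ lies in these quadrants and in this strip. It is not reached when $p\tan\alpha<\tan\tau$.

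We can now set $\operatorname{Im}E=0$. Then $\kappa=qe^{-i\tau}$, and the scaled form satisfies

$$|\mathcal A(V,\bar V)|\ge c\left(\|\nabla V\|^2+q^2\|V\|^2+\|V\|^2_{\eta=0}\right), \tag{27}$$

with $c$ depending only on $\tau$. The first two norms are taken over the quadrant and the third over the line. This formulation also shows that $f$ is continuous in $\alpha$ and $q$.

We next find the scaled wall data. The contour is $\sinh t=e^{i\tau}s$ with $s$ real. On it, the arguments $\pi/2+it\pm iu$ stay a fixed distance from the cuts, so Eq. (18) applies. Write $dt/ds=|dt/ds|\,e^{i\psi}$. Then $\tan2\psi=\sin2\tau/(\cos2\tau+s^2)$, and $|dt/ds|$ is of order $(1+s^2)^{-1/2}$.

With $L=\ln(1+qe^{i\tau}s)$, Eq. (18) reads $|F|\simeq|F_*|e^{-P(s)/2\alpha}$, where $P(0)=0$ and

$$\operatorname{sgn}(s)\,P'(s)=|dt/ds|\,\big[\,|\operatorname{Im}L|\cos\psi+\operatorname{sgn}(s)\operatorname{Re}L\,\sin\psi\,\big].$$

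We always have $|\operatorname{Im}L|\ge c\min(1,q|s|)$. The second term in the bracket is negative only if $s<0$ and $q|s|>2\cos\tau$. In that range $|\operatorname{Im}L|\ge\pi-2\tau$, while $\operatorname{Re}L\sin\psi\le C\tau q_{\max}$. We fix $\tau$ so small that the last bound is below 1. It follows that $P\ge cq\ln(1+s^2)$.

On the contour we also have $|1-b|\ge c$ and $|b|\le Cq(\alpha+|s|)$. Hence

$$|B|\le Cq|F_*|\,(\alpha+|s|)\,(1+s^2)^{-c/\epsilon^2}. \tag{28}$$

At fixed $s/\epsilon$, Eq. (18) gives $B=-iktF_*e^{-kt^2/4\alpha}[1+o(1)]$. Equation (28) allows dominated convergence in the variable $s/\epsilon$, with any polynomial weight. The Gaussian integral in Eq. (17) then gives

$$g(y)\simeq\frac{2\alpha F_*}{A_-}\sqrt{\frac{\alpha k}{\pi}}\;y\,e^{-\alpha ky^2} \tag{29}$$

on the ray $\arg y=\arg\lambda$. More precisely, after normalization and as a function of $q\epsilon y$, $g_\lambda$ converges to this profile together with its derivative, both uniformly and in $L^2$. Also $\|h_\lambda-\kappa g_\lambda\|=O(\epsilon^2)\,q\|g_\lambda\|$, because $\cosh t=1+O(s^2)$.

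To evaluate $\mathcal A(\Phi,\Phi)$, take the trial function $\Phi_0=-g_\lambda(y)e^{-\kappa x}$. It has the correct values on both walls, since $g(0)=0$. For any $V$ vanishing on the walls, $\mathcal A(\Phi,V)=0$ and

$$\mathcal A(\Phi_0,V)=\iint\partial_y\Phi_0\,\partial_yV-2\lambda\int_{\eta=0}\Phi_0V.$$

Put $\Delta=\|\partial_y\Phi_0\|^2+\|\Phi_0\|^2_{\eta=0}$. Choosing $V=\overline{\Phi-\Phi_0}$ shows that the norm of $\Phi-\Phi_0$ appearing in Eq. (27) is $O(\sqrt\Delta)$. Therefore

$$\mathcal A(\Phi,\Phi)=\mathcal A(\Phi_0,\Phi_0)+\mathcal A(\Phi_0,\Phi-\Phi_0)=\kappa\int_0^\infty g_\lambda^2\,dy+O(\Delta).$$

The function $g_\lambda$ varies on the scale $1/(q\epsilon)$. On the line, $|\Phi_0|\le x\tan\alpha\,\sup|g_\lambda'|\,e^{-qx\cos\tau}$. These two facts give $\Delta=O(\epsilon^2+\alpha\epsilon^5)\,q\|g_\lambda\|^2$.

The two terms of Eq. (26) are thus equal to leading order. Using Eq. (29),

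$$ip(f-f_0)=[1+o(1)]\,\kappa\int_0^\infty g_\lambda^2\,dy=[1+o(1)]\,\frac{F_*^2}{A_-^2}\sqrt{\frac{\alpha^3k}{8\pi}}.$$

We divide by $f_0=A_+/A_-$ and use Eq. (19). For $k=-iq$ one has $-I=\frac\pi2\ln\frac{1+p}2+i\Theta$, where

$$\Theta(q)=\int_0^{\pi/2}\arctan(q\cos z)\,dz=q+O(q^3).$$

We arrive at

$$\boxed{\ f=f_0\left\{1+\Lambda\,e^{i(\Theta/\alpha-3\pi/4)}[1+o(1)]\right\},\qquad\Lambda=\sqrt{\frac{\pi\alpha q}8}\left(\frac{1+p}2\right)^{\pi/2\alpha}\ } \tag{30}$$

The two terms describe two histories. In the first, the heavy particle turns back before it reaches the wall. In the second, it loses the light particle, bounces off the wall and recaptures it. At fixed $E>0$ the second dominates, and Eqs. (25) and (30) give

$$R=\frac\pi8\sqrt{\frac{m_2}{m_1}\frac{E}{E_b}}\;[1+o(1)],\qquad m_1/m_2\to\infty. \tag{31}$$

Closer to threshold the two histories can cancel. We use $Z=\Theta(q)/\alpha$ and $\sigma=qZ/\ln Z$ as coordinates in place of $\alpha$ and $q$. For a large integer $n$, consider the rectangle

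$$|Z-Z_n|\le1,\qquad1\le\sigma\le10,\qquad Z_n=2\pi n-\pi/4.$$

In it $q\to0$ and $\epsilon^2\simeq1/Z\to0$, so Eq. (30) applies. With $Y=\pi qZ/8=(\pi\sigma/8)\ln Z$,

$$\ln\Lambda=Y+\ln Y-\ln\left(\sqrt{\pi/8}\,Z^{3/2}\right)+o(1). \tag{32}$$

Since $f_0\ne0$, the amplitude $f$ vanishes wherever

$$\ln\Lambda+i(Z-Z_n)+e_n=0,$$

where $e_n$ is the logarithm of the factor $1+o(1)$ in Eq. (30). It is continuous and uniformly small.

By Eq. (32), the real part of the left side is negative on the edge $\sigma=1$ and positive on the edge $\sigma=10$. The imaginary part has opposite signs on the edges $Z=Z_n\pm1$. By the Poincaré–Miranda theorem, the two-dimensional intermediate value theorem, both parts vanish at some point of the rectangle.

Thus $R$ is exactly zero at a point of every such rectangle with $n$ large. At that point $Z=Z_n+o(1)$ and $\ln\Lambda=o(1)$. Equation (32) then gives $Y=Y_n+o(1)$, where $Y_n=W(\sqrt{\pi/8}\,Z_n^{3/2})$ and $W$ is the Lambert function. The critical mass ratios and energies are

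$$\boxed{\ \frac{m_1}{m_2}\sim\left(\frac{\pi Z_n^2}{8Y_n}\right)^2\sim\frac{\pi^6n^4}{9\ln^2n},\qquad\frac E{E_b}\sim\left(\frac{8Y_n}{\pi Z_n}\right)^2\sim\frac{36\ln^2n}{\pi^4n^2}\ } \tag{33}$$

The case $n=1$ lies outside the range of the proof. There the Lambert-function expressions give $m_1/m_2\approx54$ and $K/K_{\rm th}\approx1.25$, compared with the numerical values $75.8$ and $1.24$ of Ref. [4]. This suggests that the zero found there is the first member of the sequence.

## VI. Summary

We have solved the dimer–wall problem at the dissociation threshold for every mass ratio, with the phase shift (8). Threshold matching then gives the dissociation law (10), whose coefficient vanishes only for the mass ratios 1 and 3.

Below threshold, Eqs. (20) and (24) give the phase shift and the scattering length with errors exponentially small in $\sqrt{m_1/m_2}$. Above threshold, Eq. (30) gives the reflection amplitude at large mass ratio. It implies that the dimer dissociates with probability one at infinitely many mass ratios, located by Eq. (33).

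We have not shown that these are the only zeros of $R$. A closed form valid at both arbitrary energy and arbitrary mass ratio also remains open.
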